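# The Fréchet distance with speed limits in O(n² log n) time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let P and Q be polygonal curves with n and m edges, where each edge carries a minimum and a maximum speed. We compute their Fréchet distance with speed limits exactly and deterministically in O(nm log(nm)) time. For m ≤ n, this improves the O(n³ log n) bound in Shahbaz's thesis and answers the question left open there. It also improves an earlier announced O(n² log² n) bound, whose parametric-search argument the thesis rejects. For geodesic distances in a simple polygon with k vertices, we improve the thesis's O(kn³) bound to O(k + n² log n + n² log² k).

## 1. Introduction

### The problem

Let P and Q be polygonal curves parametrized over [0,n] and [0,m], affinely between consecutive integers. Every edge e has positive length |e| and speed limits 0 ≤ v⁻(e) ≤ v⁺(e) ≤ ∞, where v⁻(e) < ∞ and v⁺(e) > 0.

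Let e₁,…,eₙ be the edges of P. A *schedule* of P is a continuous map α: [0,T] → [0,n] for which there are times 0 = τ₀ < … < τₙ = T with α(τᵢ) = i and

$$v^-(e_i)\le |e_i|\,\frac{\alpha(\tau')-\alpha(\tau)}{\tau'-\tau}\le v^+(e_i)\qquad(\tau_{i-1}\le\tau<\tau'\le\tau_i).$$

A *traversal* is a pair (α,β) of schedules of P and Q with the same duration T. The *Fréchet distance with speed limits* is

$$\delta=\inf_{(\alpha,\beta)}\ \max_{\tau}\ \operatorname{dist}\big(P(\alpha(\tau)),Q(\beta(\tau))\big),$$

with δ = ∞ if there is no traversal. Here dist is either Euclidean distance or geodesic distance in a simple polygon containing both curves.

### Previous results

In this discussion m ≤ n.

Maheshwari, Sack, Shahbaz and Zarrabi-Zadeh [15] introduced the problem. They decide whether δ ≤ ε in O(n² log n) time, and they announced an O(n² log² n) algorithm for the exact value, based on parametric search.

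Shahbaz's thesis [16, §§3.4–3.5] reports an objection by Alt to that argument. The comparisons involve offsets that depend on both grid edges being compared, so they did not appear to be transitive. The thesis instead proves an O(n³ log n) bound and asks whether a faster algorithm exists. Inside a simple k-gon, it gives O(n²(k+n)) time for the decision problem and O(kn³) time for the exact value [16, Ch. 4]. I know of no later improvement to these bounds.

Without speed limits, Alt and Godau [1] gave an O(n² log n) algorithm. Logarithmic factors were later removed [5, 8], most recently by Chan and Hair [7], who obtain expected time n²(log log n)^{O(1)}/log² n. These algorithms use the fact that each edge of the free-space diagram has at most one reachable interval. With speed limits, one cell boundary can have Θ(n²) reachable intervals, and the whole diagram Θ(n³) [16, §3.3].

In a simple polygon without speed limits, Cook and Wenk [10] obtain expected time O(k + n² log(kn) log n).

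### New results

Put N = nm and assume N ≥ 2. We use the real RAM, with constant-time extraction of real roots of bounded-degree polynomials and the usual word operations on indices. We never take the floor of a real number.

**Theorem 1.** In ℝᵈ, for fixed d, the value δ can be computed exactly in deterministic time O(N log N).

**Theorem 2.** In a simple polygon with k vertices, the geodesic value δ can be computed exactly in deterministic time O(k + N log N + N log² k).

Thus the exact Euclidean value costs asymptotically no more than one call to the previous decision algorithm.

The limits [0,∞] give the ordinary Fréchet distance. By Bringmann's theorem [3], an O(n^{2−γ}) algorithm for m = n and fixed γ > 0 would therefore refute the Strong Exponential Time Hypothesis.

Even without speed limits, the bound of Theorem 2 is never worse than Cook and Wenk's expected bound. Indeed, log² k = O(log k log n) if k ≤ n³, and n² log² k = O(k) otherwise.

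### Method

The proof has three parts.

1. The speed limits amount to monotonicity of two global potentials U and V (§2). These are differences of the travel-time prefix sums already used in [15]. Comparing potential values is transitive, which overcomes the objection above.
2. Feasibility is decided by a search in a graph with O(N) nodes and out-degree at most two (§3). No reachable interval is constructed. The graph plays a role similar to the negative certificates for the ordinary Fréchet distance in [4].
3. During any binary search on ε, the graphs for q successive values can be built in O(N log N + qN) total time (§4). The O(log N) tests of parametric search therefore cost O(N log N) together.

**In §§2–6, all speed limits are positive and finite.** Section 7 removes this assumption.

## 2. Potentials and chains

Divide G = [0,n] × [0,m] into unit cells, and put D(x,y) = dist(P(x),Q(y)).

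**Lemma 3.** D is continuous, and it is convex on each cell.

*Proof.* Continuity is clear. In the Euclidean case, D is the norm of an affine map on each cell.

A simple polygon is obtained by successively gluing Euclidean triangles along single edges. With its geodesic metric it is therefore a CAT(0) space [2, Thm. II.11.1]. In a CAT(0) space, the distance between two constant-speed geodesics is a convex function of time [2, Prop. II.2.2]. A segment in a cell corresponds to two constant-speed straight motions in the polygon, and these are geodesics. ∎

In particular, the non-convex geodesic cells allowed for in [16, Ch. 4] do not occur. Convexity of this kind also appears in [6].

### The potentials

Let F_P(x) and S_P(x) be the times needed to travel from P(0) to P(x) at maximum speed and at minimum speed, respectively. Define F_Q and S_Q in the same way. All four functions are strictly increasing and are affine between consecutive integers. Set

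$$U(x,y)=S_P(x)-F_Q(y),\qquad V(x,y)=F_P(x)-S_Q(y).$$

After computing prefix sums, we can evaluate U and V in constant time at a point of a known cell.

A part of a traversal with duration Δτ satisfies ΔF_P ≤ Δτ ≤ ΔS_P and ΔF_Q ≤ Δτ ≤ ΔS_Q. Hence

$$U\text{ is non-decreasing and }V\text{ is non-increasing along every traversal.}\tag{1}$$

### Staircases and slices

Order the cells row by row from the bottom, and from left to right within each row. Let Γ₀ be the path from (0,m) down to (0,0) and then right to (n,0). Obtain Γ_f from Γ_{f−1} by *flipping* the f-th cell, that is, by replacing its left and bottom edges with its top and right edges. The last path, Γ_N, consists of the top and right sides of G.

Each *staircase* Γ_f runs rightward and downward from (0,m) to (n,0). We order its points in that direction. Both U and V increase strictly along it. In particular, U maps every staircase bijectively onto the same interval [U(0,m),U(n,0)], and likewise for V.

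A *slice* is a staircase with a marked grid vertex. We use the following sequence of slices:

- first, (Γ₀,(0,0));
- for f = 1,…,N, the three slices (Γ_f,p), where p is the top-left, top-right or bottom-right corner of the f-th cell;
- last, (Γ_N,(n,m)).

Denote them by (Σ_t,p_t), for t = 0,…,M, where M = 3N+1.

A step from z ∈ Σ_t to z′ ∈ Σ_{t+1} is *legal* if U(z) ≤ U(z′) and V(z) ≥ V(z′). A *chain* is a sequence of points z_t ∈ Σ_t whose steps are all legal, with z₀ = (0,0) and z_M = (n,m).

**Lemma 4.** Let z ∈ Σ_t and z′ ∈ Σ_{t+1}.

(a) If U(z) = U(z′) or V(z) = V(z′), the step is legal.

(b) Suppose the step is legal and z ≠ z′. Then Σ_{t+1} arises from Σ_t by flipping a cell C that contains both points. The point z′ is the top-right corner of C, or is interior to its top or right edge. The segment zz′ can be traversed in positive time at constant permitted speeds.

*Proof.* If one staircase contains both points, then either equality in (a) forces z = z′. So does legality. This is because U and V both increase strictly along that staircase.

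Otherwise, z ∈ Σ_t ∖ Σ_{t+1} and z′ ∈ Σ_{t+1} ∖ Σ_t. The points are then located as described in (b). Write z′−z = (Δx,Δy). At least one of Δx and Δy is non-negative, since z′ lies on the top or right edge of C. On C we have

$$\Delta U=\sigma_P\Delta x-\varphi_Q\Delta y,\qquad \Delta V=\varphi_P\Delta x-\sigma_Q\Delta y,$$

where 0 < φ_P ≤ σ_P are the slopes of F_P and S_P, and similarly for Q.

If ΔU = 0 or ΔV = 0, then Δx and Δy have the same sign, so both are non-negative. This gives ΔV ≤ ΔU and proves (a).

If the step is legal, then σ_PΔx ≥ φ_QΔy and σ_QΔy ≥ φ_PΔx. Since one increment is non-negative, both are. Since z ≠ z′, one is positive, and hence both are. The duration

$$\tau=\max(\varphi_P\Delta x,\ \varphi_Q\Delta y)$$

is positive and at most min(σ_PΔx, σ_QΔy). Moving at constant speeds for time τ therefore respects the limits on both curves. ∎

**Lemma 5.** δ is the minimum of max_t D(z_t) over all chains. If there is no chain, δ = ∞.

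*Proof.* By Lemma 4(b), joining consecutive points of a chain gives a traversal. By Lemma 3, the maximum of D along it is max_t D(z_t).

Conversely, view a traversal as a path in G. Let Λ_f be the union of Γ₀ and the first f closed cells, and take the last point of the path in Λ_f. This point lies on Γ_f, because Λ_f ∖ Γ_f is relatively open in G and does not contain (n,m).

These points occur in time order, since the sets Λ_f increase. The point for f = 0 is (0,0), because both speeds are positive. The point for f = N is (n,m). Repeat each point for all slices on its staircase. By (1), the result is a chain, and all its points lie on the traversal.

The chains form a compact set, so the minimum is attained. ∎

## 3. A feasibility criterion

Fix ε ≥ D(0,0). Call a point z *free* if D(z) ≤ ε, and *blocked* otherwise. By Lemma 3, the free points of a grid edge form a closed interval, possibly empty.

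For 0 < t < M, define two *tips* a_t ≤ p_t ≤ b_t on Σ_t. To find b_t, start at p_t and walk along the next edge of Σ_t. Stop at the first free point, or at the far end if the edge has no free point. If there is no next edge, put b_t = p_t. Define a_t symmetrically, walking backward along the preceding edge. For t = 0 and t = M, put a_t = b_t = p_t.

The *obstacle* O_t is the set of points of Σ_t strictly between a_t and b_t. It contains only blocked points, and it is empty if p_t is free. As ε increases, both tips move monotonically toward p_t.

**Lemma 6.** δ ≤ ε if and only if some chain satisfies z_t ∉ O_t for all t.

*Proof.* If δ ≤ ε, Lemma 5 gives a chain of free points. Such a chain avoids the obstacles.

Conversely, suppose a chain avoids the obstacles. By Lemma 5, it suffices to show that all its points are free. The point z₀ is free. By Lemma 4(b), the chain can move only when a cell C is flipped, and the new point z′ is then used in all three slices of C. Suppose z′ is blocked.

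If z′ is the top-right corner of C, it lies in the obstacle of that corner. Otherwise, z′ is interior to the top or right edge of C. The free part of that edge is an interval, so the whole segment from z′ to one endpoint p of the edge is blocked. Then z′ lies in the obstacle of the slice of C marked by p. Both cases are contradictions. ∎

Define a directed graph H(ε) on {0,…,M}. Each node s has the following arcs, whenever the indicated index exists:

- a *forward arc* to the least t > s with U(a_t) < U(b_s) < U(b_t);
- a *backward arc* to the greatest t < s with V(a_t) < V(b_s) < V(b_t).

Geometrically, we shoot one ray forward from b_s with U constant and one ray backward with V constant. Each arc points to the first obstacle hit.

**Proposition 7.** Let L be the set of nodes reachable from {0,M} in H(ε), including 0 and M. Then δ ≤ ε if and only if

$$V(b_s)\le V(b_0)\quad\text{and}\quad U(b_s)\le U(b_M)\qquad\text{for all }s\in L.\tag{2}$$

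*Proof.* **Necessity.** Let (z_t) be a chain avoiding the obstacles. We claim that z_s ≥ b_s for every s ∈ L. This holds for s = 0 and s = M. Suppose it holds for s, and consider an arc s → t.

For a forward arc,

$$U(z_t)\ge U(z_s)\ge U(b_s)>U(a_t).$$

For a backward arc,

$$V(z_t)\ge V(z_s)\ge V(b_s)>V(a_t).$$

In either case z_t > a_t. Since z_t ∉ O_t, we get z_t ≥ b_t, which proves the claim.

For s ∈ L it follows that V(b_s) ≤ V(z_s) ≤ V(z₀) and U(b_s) ≤ U(z_s) ≤ U(z_M). This is (2).

**Sufficiency.** Assume (2). For each s ∈ L, define points $g^s_t\in\Sigma_t$ by

$$U(g^s_t)=U(b_s)\quad(t\ge s),\qquad V(g^s_t)=V(b_s)\quad(t\le s).$$

These points exist and are unique, and both rules give $g^s_s=b_s$. By Lemma 4(a), every step of the sequence $g^s$ is legal. Put

$$z_t=\max_{s\in L}g^s_t,$$

with the maximum taken along Σ_t. Then $U(z_t)=\max_s U(g^s_t)$ and $V(z_t)=\max_s V(g^s_t)$, so every step of (z_t) is legal. By (2), z₀ = b₀ and z_M = b_M. Thus (z_t) is a chain.

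Suppose $z_t=g^s_t\in O_t$ for some s ∈ L. Then s ≠ t, because b_t ∉ O_t.

If s < t, then U(a_t) < U(b_s) < U(b_t). Hence s has a forward arc to some u with s < u ≤ t. We have u ∈ L and

$$U(g^u_t)=U(b_u)>U(b_s)=U(z_t),$$

contradicting the definition of z_t.

If s > t, then V(a_t) < V(b_s) < V(b_t). Hence s has a backward arc to some u ∈ L with t ≤ u < s. Now $V(g^u_t)=V(b_u)>V(b_s)=V(z_t)$, which is again a contradiction.

So the chain avoids all obstacles, and Lemma 6 gives δ ≤ ε. ∎

We will use two consequences. First, once H(ε) is known, feasibility can be decided in O(N) time. Second, feasibility depends only on the order, including ties, of each of the two lists

$$\big(U(a_t),U(b_t)\big)_{t=0}^M\qquad\text{and}\qquad\big(V(a_t),V(b_t)\big)_{t=0}^M.\tag{3}$$

## 4. Building the graphs in amortized linear time

Consider the following abstract problem. Real *anchors* c₀,…,c_M are fixed. For each ε there are numbers ℓ_t(ε) ≤ c_t ≤ r_t(ε). The possibly empty open intervals I_t(ε) = (ℓ_t(ε),r_t(ε)) satisfy

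$$I_t(\varepsilon')\subseteq I_t(\varepsilon)\qquad\text{whenever }\varepsilon\le\varepsilon'.$$

A *query* supplies the numbers ℓ_t and r_t for one value of ε. For every s, it asks for

$$\operatorname{hit}(s)=\min\{t>s:\ r_s\in I_t\},$$

or a report that no such t exists.

A sequence of queries is *nested* if it follows this protocol. An interval (lo,hi), initially the whole real line, is maintained. Each query value lies in that interval. After receiving the answer, the caller replaces either lo or hi with the query value.

**Proposition 8.** Any nested sequence of q queries can be answered online in deterministic total time O(M log M + qM).

We use finger trees [13]. They store a sorted sequence and support insertion and deletion at either end in O(1) amortized time. Splitting at a given key, into parts of sizes j₁ and j₂, takes O(1 + log(1 + min(j₁,j₂))) amortized time.

*Proof.* We answer each query by a sweep over t = 0,…,M. Before step t, the *pending keys* are the values r_s with s < t whose hit has not been found. Each key carries its index s.

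We also keep a set of *fences*. Before step t this set is A_t, where

$$A_0=\{-\infty,+\infty\},\qquad A_{t+1}=(A_t\setminus I_t)\cup\{c_t\}.\tag{4}$$

The fences are stored in a sorted doubly linked list. Each fence has an unordered list of the pending keys equal to it. A *gap* is a pair y < y′ of consecutive fences. Each gap has a finger tree holding the pending keys in (y,y′).

**Step t of the sweep** consists of four operations.

1. Locate the gap with y ≤ c_t < y′.
2. If y < c_t, make c_t a fence. Split the gap's tree into the keys less than c_t and the rest. Move any keys equal to c_t from the front of the second tree to the new fence's list.
3. While the fence following c_t is less than r_t, delete that fence, its keys, and all keys strictly between it and c_t. The tree after the deleted fence becomes the tree after c_t. Then delete the keys less than r_t from the front of the tree after c_t. Do the symmetric operations to the left of c_t, using ℓ_t. If c_t ∈ I_t, also delete the keys in the list of c_t. Every deleted key receives hit value t.
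4. Insert the key r_t. No fence or key remains in (c_t,r_t). So r_t equals c_t, or equals the next fence, or belongs at the front of the tree after c_t.

Operation 3 deletes exactly the pending keys in I_t, and the fences evolve according to (4). The sweep is therefore correct. It never concatenates two trees.

**Operations 2–4 take O(M) time per query.** Each step creates at most one fence and one key. Each is deleted at most once, and each key moves from a tree to a list at most once.

For the splits we use a standard potential argument, as in [14]. Give a tree of size j the potential ψ(j) = j − log₂(1+j). On non-negative integers, ψ is non-negative and non-decreasing. An insertion raises it by at most 1. A split lowers the total potential by

$$\log_2\frac{(1+j_1)(1+j_2)}{1+j_1+j_2}\ \ge\ \log_2\big(1+\min(j_1,j_2)\big)-1.$$

The potential starts at zero, and there are O(M) insertions and splits. So all splits together cost O(M).

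**Operation 1 takes O(M log M + qM) time over all queries.** Before the first query, sort the distinct anchors together with ±∞. Place them in order at the leaves of a complete binary tree of height h* = O(log M). With heap numbering, the ancestor of a leaf at a given height is found by a shift. The lowest common ancestor of two leaves is found in constant time using exclusive-or and a table of most significant bits. This preprocessing takes O(M log M) time.

During a sweep, store each current gap (y,y′) at the lowest common ancestor of y and y′, as in an interval tree. A node stores at most one gap, because at most one pair of consecutive fences straddles the boundary between its two subtrees. Initializing and maintaining these records costs O(M) per query.

The gap sought in step t is stored at an ancestor of the leaf c_t. Let h_t(ε) be the height of that ancestor. We can *probe* a candidate height in constant time, by checking whether the ancestor at that height stores a gap with y ≤ c_t < y′. Exactly one height succeeds.

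The key observation is that

$$h_t(\varepsilon)\text{ is non-increasing in }\varepsilon.\tag{5}$$

Indeed, induction on t in (4) gives A_t(ε) ⊆ A_t(ε′) whenever ε ≤ ε′. Thus the gap containing c_t can only shrink as ε grows, and the lowest common ancestor of its ends can only descend.

For each t, keep bounds $h_t^-\le h_t(\varepsilon)\le h_t^+$ that are valid for all ε ∈ (lo,hi). Initially they are 1 and h*. Probe alternately upward from $h_t^-$ and downward from $h_t^+$. If the true height is h, this takes at most

$$2+2\min(h-h_t^-,\ h_t^+-h)\tag{6}$$

probes.

If the caller then replaces hi with ε, set $h_t^-:=h$. If the caller replaces lo, set $h_t^+:=h$. The new bounds are valid by (5). In either case, the difference $h_t^+-h_t^-$ decreases by at least the minimum in (6).

That difference starts below h* and is never negative. So step t uses at most 2q + 2h* probes over all q queries. Summing over t completes the proof. ∎

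We now apply this to the Fréchet problem. A *test* at ε ≥ D(0,0) decides whether δ ≤ ε. We maintain lo < δ ≤ hi, starting from lo = −∞ and hi = ∞. A test outside (lo,hi) is answered immediately. After any other test, ε replaces hi if δ ≤ ε, and replaces lo otherwise.

**Corollary 9.** Any q adaptively chosen tests take O(N log N + qN) total time, plus the time needed to compute the tips at the tested values.

*Proof.* The tests that are not answered immediately form a nested sequence. To find the forward arcs, apply Proposition 8 with

$$(\ell_t,c_t,r_t)=\big(U(a_t),U(p_t),U(b_t)\big).$$

The anchors do not depend on ε, and the intervals shrink as ε grows. To find the backward arcs, use a second copy of the structure, with V in place of U and the slices in reverse order. Then search H(ε) and check (2) in O(N) time. ∎

## 5. The Euclidean algorithm

We use Cole's sorting-based form of Megiddo's parametric search, as Alt and Godau [1] do.

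**Parametric sorting [9].** Suppose R items are to be sorted in an order depending on an unknown threshold. Suppose each comparison has O(1) critical values, computable in constant time, and can be decided in constant time once the outcomes of a monotone threshold test at those values are known. Then the items can be sorted deterministically using O(log R) tests, all at critical values, and O(R log R) further time. All other needed outcomes follow from these tests by monotonicity.

*Proof of Theorem 1 for positive finite limits.* Each tip can be computed in constant time by solving a quadratic equation.

**Initialization.** Test ε = D(0,0). If the test succeeds, then δ = D(0,0). Otherwise, test the maximum of D over the grid vertices. By Lemma 3, this is the maximum of D over G, so if this test fails then δ = ∞. In the remaining case, lo and hi are finite and D(0,0) ≤ lo < δ ≤ hi.

**Phase 1.** Collect the values of D at the grid vertices and the minima of D on the grid edges. Sort these O(N) values and binary-search them with O(log N) tests. Afterward, none lies in (lo,hi).

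Throughout (lo,hi), each tip is now either a fixed grid vertex or a fixed branch of the solution of D = ε on one edge. The potentials are affine on every edge. Thus each entry of (3) has a known expression

$$A+B\sqrt{(\varepsilon-w)^2-\eta^2}\qquad(\mathrm{lo}<\varepsilon<\mathrm{hi}).\tag{7}$$

Here w = 0; general w will be needed in §6. Constant entries have B = w = η = 0.

**Phase 2.** The difference of two functions of the form (7) is a semialgebraic function of bounded complexity. Its sign is therefore constant between O(1) critical values, which are computable in constant time.

Sort each list in (3) by its values at ε slightly smaller than δ, breaking ties by index. Such ε lie in (lo,hi). A comparison is decided once none of its critical values lies in the current interval (lo,hi). Parametric sorting therefore applies, and uses O(log N) tests and O(N log N) further time.

At the end, every comparison that was made has constant sign on (lo,hi). A comparison sort compares every pair that is adjacent in its output. Hence both orders in (3), including ties, are constant on (lo,hi).

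By Proposition 7, the truth of δ ≤ ε is constant on (lo,hi). It is false just above lo, since lo < δ. So it is false throughout, and δ = hi. We output hi.

There are O(log N) tests in all. By Corollary 9, the total time is O(N log N). ∎

## 6. Curves in a simple polygon

Sections 2–4 apply unchanged to geodesic distance. Phase 2 also applies once the expressions (7) are known. Only Phase 1 and the computation of tips must change.

On a grid edge, D is the geodesic distance from a fixed point x to a point moving along a segment ab in the polygon. We use three known facts. The first two require O(k) preprocessing time.

**(G1)** The minimum of dist(x,·) on ab, together with a minimizer, can be found in O(log k) time. For a given ε, the interval of ab on which dist(x,·) ≤ ε can also be found in O(log k) time [10].

**(G2)** The shortest path between two points can be obtained in O(log k) time as an implicit binary tree of height O(log k) [11, 12]. Store edge counts alongside the lengths in these trees. Then the i-th vertex of the path, and its distance from the start, can be read in O(log k) time.

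**(G3)** The shortest paths from x to a and to b share a prefix ending at an *apex*. Their remaining parts form a *funnel*. List the apex and the interior vertices of the two remaining parts in order along the funnel, as v₁,…,v_g, where g = O(k). The extensions of the edges vᵢvᵢ₊₁ cut ab into g consecutive, possibly degenerate, pieces. On the i-th piece,

$$\operatorname{dist}(x,z)=\operatorname{dist}(x,v_i)+\|z-v_i\|.$$

This is the standard funnel decomposition; see [10, 11]. We call the endpoints of the pieces *breakpoints*.

*Proof of Theorem 2 for positive finite limits.* Initialize as in §5. For every grid edge, find the apex by binary search using (G2). Any breakpoint, and the formula on any piece, can then be accessed by index in O(log k) time. Find a minimizer using (G1), and locate it among the breakpoints by binary search. This takes O(N log² k) time in total.

For each grid edge e and each endpoint p of e, consider the minimizer followed by the breakpoints between it and p, ending with p. By convexity, their D-values are non-decreasing. We thus have O(N) implicit sorted arrays, each of length O(k), with O(log k) access time.

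Each array keeps a contiguous *live range*, initially the whole array. Entries before the live range are at most lo, and entries after it are at least hi. The array is *finished* when its live range is empty. For a finished array, one of three cases holds for all ε ∈ (lo,hi):

- All entries are at most lo. Then p is free.
- All entries are at least hi. Then e has no free point.
- One entry is at most lo and the next is at least hi. Then the tip reached from p along e lies between the two corresponding points, within a single piece.

In the first two cases the tip is constant. In the third case, (G3) gives expressions (7) for its potentials, with w = dist(x,vᵢ). We find these expressions once, in O(log k) time. Thereafter the tip can be evaluated in constant time.

We finish the arrays in rounds. In each round, take the median entry of every nonempty live range, and weight it by the size of that range. Compute the weighted median ρ of these entries by linear-time selection, and test ρ.

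- If δ ≤ ρ, each range whose median is at least ρ discards its median and all later entries.
- Otherwise, each range whose median is at most ρ discards its median and all earlier entries.

At least a quarter of all live entries are discarded in each round. There are initially O(Nk) live entries, so there are O(log(Nk)) rounds.

The number of unfinished arrays in round j is O(N · min{1, k(3/4)ʲ}). Summed over all rounds, this is O(N log k). An unfinished array costs O(log k) per round, to read its median and to compute its tip using (G1). These costs total O(N log² k). Finished arrays cost O(N) per round altogether.

When all arrays are finished, run Phase 2 of §5. Altogether there are O(log(Nk)) tests. By Corollary 9, the total time is

$$O\big(k+N\log^2k+N\log N+N\log(Nk)\big)=O(k+N\log N+N\log^2k).\qquad∎$$

## 7. Zero and infinite speed limits

For large Ω, replace every lower limit 0 by 1/Ω and every upper limit ∞ by Ω. Let δ_Ω be the resulting distance.

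**Lemma 10.** δ_Ω → δ as Ω → ∞.

*Proof.* The new limits are stricter, so δ_Ω ≥ δ. This settles the case δ = ∞.

Otherwise, take any traversal for the original limits. Modify its schedule α on each interval [τᵢ₋₁,τᵢ] in two steps.

First, replace α by its piecewise linear interpolant on a fine partition. The new slopes are difference quotients of α, so they are finite and respect the limits.

Second, take a convex combination with the linear function from (τᵢ₋₁,i−1) to (τᵢ,i), giving the linear function a small positive weight. Its slope is positive and is also a difference quotient of α.

The result has finitely many slopes, all positive, finite and permitted. It has the same duration as α, and it can be made arbitrarily close to α uniformly. Do the same for β. The modified traversal is valid for all sufficiently large Ω. Since D is uniformly continuous, its maximum distance can be made arbitrarily close to that of the original traversal. Hence limsup δ_Ω ≤ δ. ∎

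To finish the proofs of Theorems 1 and 2, run the algorithms with Ω as a symbol. Resolve every comparison as it is resolved for all sufficiently large real Ω. We check that this costs only a constant factor.

Every travel-time prefix sum has the form A + BΩ or A + B/Ω, and its two coefficients can be precomputed. Each anchor, each coefficient in (7), and each critical value is determined by O(1) such sums and O(1) reals independent of Ω. Every tested value is either independent of Ω or a critical value. Tips and their potentials are computed from one tested value and O(1) of the preceding quantities. This includes (G1), which compares ε with numbers independent of Ω and then solves one quadratic equation.

Thus every number that the algorithm compares has a first-order definition over the reals of bounded size, in terms of Ω and O(1) stored reals. By quantifier elimination for formulas of fixed size, its comparison with another such number for all sufficiently large Ω takes constant time.

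Any finite prefix of the symbolic run agrees with the ordinary run for all sufficiently large Ω. The symbolic run therefore obeys the same time bound. It returns either ∞ or a bounded-size description of δ_Ω valid for all sufficiently large Ω. In the second case, the limit also has a bounded-size definition and is computed in constant time. By Lemma 10, the result is δ. This completes the proofs of Theorems 1 and 2. ∎

## References

1. H. Alt and M. Godau. Computing the Fréchet distance between two polygonal curves. *Int. J. Comput. Geom. Appl.* 5 (1995).
2. M. Bridson and A. Haefliger. *Metric Spaces of Non-Positive Curvature.* Springer, 1999.
3. K. Bringmann. Why walking the dog takes time: Fréchet distance has no strongly subquadratic algorithms unless SETH fails. *FOCS* 2014.
4. K. Bringmann, M. Künnemann and A. Nusser. Walking the dog fast in practice: algorithm engineering of the Fréchet distance. *J. Comput. Geom.* 12 (2021).
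5. K. Buchin, M. Buchin, W. Meulemans and W. Mulzer. Four Soviets walk the dog: improved bounds for computing the Fréchet distance. *Discrete Comput. Geom.* 58 (2017).
6. E. Chambers, É. Colin de Verdière, J. Erickson, S. Lazard, F. Lazarus and S. Thite. Homotopic Fréchet distance between curves or, walking your dog in the woods in polynomial time. *Comput. Geom.* 43 (2010).
7. T. M. Chan and I. M. Hair. Shaving two logs for discrete and continuous Fréchet distance. arXiv:2610.16360, 2026.
8. S.-W. Cheng and H. Huang. Fréchet distance in subquadratic time. *SODA* 2025.
9. R. Cole. Slowing down sorting networks to obtain faster sorting algorithms. *J. ACM* 34 (1987).
10. A. F. Cook IV and C. Wenk. Geodesic Fréchet distance inside a simple polygon. *ACM Trans. Algorithms* 7 (2010).
11. L. Guibas and J. Hershberger. Optimal shortest path queries in a simple polygon. *J. Comput. Syst. Sci.* 39 (1989).
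12. J. Hershberger. A new data structure for shortest path queries in a simple polygon. *Inform. Process. Lett.* 38 (1991).
13. R. Hinze and R. Paterson. Finger trees: a simple general-purpose data structure. *J. Funct. Program.* 16 (2006).
14. K. Hoffmann, K. Mehlhorn, P. Rosenstiehl and R. Tarjan. Sorting Jordan sequences in linear time using level-linked search trees. *Inform. Control* 68 (1986).
15. A. Maheshwari, J.-R. Sack, K. Shahbaz and H. Zarrabi-Zadeh. Fréchet distance with speed limits. *Comput. Geom.* 44 (2011). Also Carleton University Technical Report TR-10-08, 2010.
16. K. Shahbaz. *Applied Similarity Problems Using Fréchet Distance.* PhD thesis, arXiv:1307.6628, 2013.
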